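\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\dsets}{\mathbf{dSets}}
\newcommand{\ssets}{\mathbf{sSets}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Un}{\mathsf{Un}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\cA}{\mathcal A}
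\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bM}{\mathbf M}

\begin{document}

\title{Rectification of dendroidal left fibrations over an arbitrary operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dendroidal set $X$, we construct a model structure on dendroidal sets over $X$ whose cofibrations are all the monomorphisms and whose fibrant objects are the left fibrations with symmetric horn fillers. We prove that it is Quillen equivalent to the projective model structure on algebras over the simplicial operad $w_!X$. For normal $X$ it is the covariant model structure.

\noindent We deduce that, for this model structure, Pratali's rectification adjunction is a Quillen equivalence for every discrete operad, $\Sigma$-free or not, and we prove the analogue for simplicial operads. In particular, dendroidal sets model simplicial commutative monoids. For the usual covariant model structure, the adjunction is a Quillen equivalence only in the $\Sigma$-free case.
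\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main results}

\subsection*{Introduction}
An algebra over an operad can be given by listing its spaces and action maps, or by assembling them into a fibration over the operad. For diagrams of spaces, the two descriptions agree by Lurie's straightening theorem \cite[\S2.2]{Lu}. For operads, the relevant fibrations are the \emph{dendroidal left fibrations} of Heuts \cite{He}. They are the fibrant objects of the \emph{covariant model structure} on the category $\dsets/X$ of dendroidal sets over a base $X$.

Heuts proved that this model category is Quillen equivalent to that of algebras over the simplicial operad $w_!X$, provided that $X$ is normal \cite[\S2.2]{He}. Boavida de Brito and Moerdijk compared algebras over a $\Sigma$-free simplicial operad with dendroidal spaces over its nerve \cite[Theorem 1.4]{BdBM}. For a discrete operad $P$, Pratali \cite{Pr} extended a construction of Heuts and Moerdijk \cite{HM15} to a direct adjunction
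\[
\rho_!^P\colon \dsets/\cN_dP\rightleftarrows \alg_P(\ssets):\rho_P^*,
\]
and proved that it is a Quillen equivalence when $P$ is $\Sigma$-free \cite[Theorem 5.9]{Pr}.

All three results assume that symmetries act freely, and the assumption cannot simply be deleted. Over the commutative operad, the covariant model structure describes $\mathbb E_\infty$-spaces and not commutative monoids \cite[Remark 5.10]{Pr}. We show that the obstruction lies entirely in the model structure. If symmetric horns are required to have symmetric fillers, then the same adjunction is a Quillen equivalence for every operad.

\subsection*{Main results}
We call a map an \emph{equivariant left fibration} if it has the right lifting property against the inclusions $\Lambda^OT/G\to T/G$. Here $G$ is a group of automorphisms of a tree $T$, and $\Lambda^OT$ is the horn at a $G$-stable set $O$ of inner edges and top vertices (Definition~\ref{def:left}).

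\begin{theorem*}[Theorem~\ref{thm:main}]
Let $X$ be any dendroidal set. There is a model structure on $\dsets/X$, the \emph{strict covariant model structure}, whose cofibrations are the monomorphisms and whose fibrant objects are the equivariant left fibrations. There is a Quillen equivalence
\[
\St_X\colon\dsets/X\rightleftarrows\alg_{w_!X}(\ssets):\Un_X
\]
with the projective model structure. If $X$ is normal, the strict covariant and the covariant model structures coincide.
\end{theorem*}

Call a simplicial operad \emph{$\Sigma$-fibrant} if, for every $n$ and every subgroup $H\le\Sigma_n$, its $H$-fixed $n$-ary operations form a Kan complex. All discrete operads and all singular complexes of topological operads have this property. So do the $\Sigma$-free operads in Kan complexes.

\begin{theorem*}[Theorem~\ref{thm:operads} and Corollary~\ref{cor:discrete}]
For every $\Sigma$-fibrant simplicial operad $P$, the strict covariant model structure over the homotopy coherent nerve $w^*P$ is Quillen equivalent to $\alg_P(\ssets)$. For \emph{every} discrete operad $P$, the pair $(\rho_!^P,\rho^*_P)$ is such a Quillen equivalence.
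\end{theorem*}

For discrete $\Sigma$-free $P$ this is Pratali's theorem. The commutative operad has the terminal dendroidal set as its nerve, which gives the following.

\begin{corollary*}
There is a model structure on $\dsets$, with the monomorphisms as cofibrations, which is Quillen equivalent to simplicial commutative monoids.
\end{corollary*}

The change of model structure is needed in every case where the symmetries do not act freely.

\begin{theorem*}[Theorem~\ref{thm:sharp}]
For the usual covariant model structure, $\St_X$ is a Quillen equivalence if and only if $X$ is normal, and $\rho^P_!$ is one if and only if $P$ is $\Sigma$-free.
\end{theorem*}

For operads, this last statement is close to the rectification criteria of \cite{Re,PS}.

\subsection*{Strategy}
The central step (Theorem~\ref{thm:fibres}) identifies the fibre $Y_c$ of an equivariant left fibration $Y\to X$ with $\St_X(Y)(c)$, up to weak equivalence. Over a single tree, this follows from an explicit pushout description of the straightening. We pass to a general base by transferring an algebra structure to the fibres one dendrex at a time, in the spirit of Boardman and Vogt \cite{BV}. The model structure and the Quillen equivalence are both deduced from this step. Their proofs use neither $\infty$-categories nor an earlier straightening theorem.

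Several ingredients have precedents. Our functor $\St_X$ is a variant of those of Lurie and Heuts. Horns at orbits of inner edges were introduced by Pereira \cite{Pe} to study operads with an action of a fixed group; see also \cite{BP}. In that theory the underlying maps of cofibrations are still normal. To pass from $w_!w^*P$ to $P$ we use a strict version of the slice construction of \cite{BdBM}. The idea of studying this counit by straightening a slice goes back to \cite[\S2.2.4]{Lu}.

\subsection*{Outline}\hfill
\begin{enumerate}
\item Section~\ref{sec:rec} fixes notation and states the results that we quote.
\item Section~\ref{sec:left} introduces equivariant left fibrations and studies their spaces of lifts.
\item Section~\ref{sec:adj} constructs $\St_X$ and compares it with $\rho_!^P$.
\item Section~\ref{sec:fib} identifies the values of the straightening with the fibres.
\item Section~\ref{sec:QE} proves the three theorems above.
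\end{enumerate}

\section{Recollections: dendroidal formalism}\label{sec:rec}

\subsection{Operads and their algebras}
Operads are coloured and symmetric. For a simplicial operad $P$, the category $\alg_P(\ssets)$ has the combinatorial \emph{projective model structure}, with colourwise weak equivalences and fibrations \cite[\S7]{Re}. A map of operads $\varphi$ induces a Quillen pair $(\varphi_!,\varphi^*)$. We write $P\langle U\rangle$ for the free algebra on a coloured set $U$.

\begin{theorem}[{Rezk \cite[Corollary 8.6]{Re}}]\label{thm:rezk}
Let $\varphi\colon P\to P'$ be a map of simplicial operads which is bijective on colours. Then $(\varphi_!,\varphi^*)$ is a Quillen equivalence if and only if $P\langle U\rangle\to P'\langle U\rangle$ is a colourwise weak equivalence for every finite coloured set $U$.
\end{theorem}

\subsection{Dendroidal sets}
Our reference is \cite{HM22}. We identify a tree $T$ with the dendroidal set it represents, and $\ssets$ with $\dsets/\eta$, where $\eta$ is the tree without vertices. The root $r$ of $T$ is at the bottom, and $L(T)$ is the set of leaves. We write $\ell T\subseteq T$ for the disjoint union of the leaves. A \emph{top vertex} is a vertex all of whose inputs are leaves; this includes nullary vertices.

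A \emph{face} of $T$ is a subobject given by a map $S\to T$ which is injective on edges. Its \emph{span} is the subtree of $T$ with the same root and leaves. A face is obtained from its span by contracting an arbitrary set of inner edges. One face is contained in another if and only if this holds for both their spans and their edge sets. Every map of trees is a degeneracy onto a face, its \emph{image}. Hence subobjects of $T$ are downward closed sets of faces. The proper faces form the boundary $\partial T$.

By the Eilenberg--Zilber lemma, every dendrex is a degeneracy of a nondegenerate one, uniquely up to isomorphism (see \cite[\S6]{BM}). Therefore every monomorphism has a \emph{skeletal filtration}: it is a transfinite composite of pushouts of maps
\begin{equation}\label{eq:cells}
\partial T/G\longrightarrow T/G,\qquad G\le\Aut(T).
\end{equation}
There is one such map for each isomorphism class of new nondegenerate dendrices, with $G$ the stabilizer, and they are attached in order of the number of vertices. The monomorphism is \emph{normal} if all these stabilizers are trivial. Every dendroidal set over a normal one is normal.

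\subsection{Dendroidal homotopy theory}\label{ssec:cov}
A \emph{left fibration} is a map with the right lifting property against the horns at a single inner edge or a single top vertex. The covariant model structure on $\dsets/X$ has the normal monomorphisms as cofibrations and the left fibrations over $X$ as fibrant objects. Its fibrations between fibrant objects are the left fibrations. An operadic weak equivalence $f\colon X'\to X$ induces a Quillen equivalence $(f_!,f^*)$ of covariant model structures. This applies when $f$ has the right lifting property against all $\partial T\to T$. See \cite{He} and \cite[\S9.5]{HM22} for these facts.

We also recall the rectification functor of \cite[\S2]{Pr}. For an edge $e$ of $T$, let $\cA^T(e)$ be the nerve of the poset of subtrees with root $e$, ordered by reverse inclusion. Grafting makes $\cA^T$ an algebra over the free operad on $T$. For a discrete operad $P$, the functor $\rho^P_!$ preserves colimits and sends $x\colon T\to\cN_dP$ to $x_!\cA^T$.

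\subsection{Conventions on group actions}\label{ssec:groups}
All groups are finite. A map of $G$-simplicial sets is a \emph{$G$-equivalence} if it is a weak equivalence on the fixed points of every subgroup. We say \emph{$G$-contractible} for $G$-equivalent to a point. There is a model structure with these weak equivalences, with the monomorphisms as cofibrations, and with fibrations detected on all fixed points \cite{Ste}. In particular, a $G$-invariant lifting problem of an injective $G$-equivalence against a Kan fibration has a $G$-invariant solution. The realization of a $G$-equivalence is a $G$-homotopy equivalence. Thus passing to orbits under a normal subgroup $N$ gives a $G/N$-equivalence.

\section{Equivariant left fibrations}\label{sec:left}

\subsection{Horns with symmetries}
A set $O$ of inner edges and top vertices of $T$ is \emph{removable} if it is nonempty and contains no vertex together with its output edge. For $O'\subseteq O$, let $T-O'$ be the face obtained by contracting the edges in $O'$ and deleting the vertices in $O'$ with their inputs. These are exactly the faces which contain $T-O$. All other faces form the \emph{horn} $\Lambda^OT$. If $O$ has one element this is the usual horn. In particular, the horn of a corolla $T$ at its vertex is $\ell T$.

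\begin{deff}\label{def:left}
A map of dendroidal sets is an \emph{equivariant left fibration} if it has the right lifting property against $\Lambda^OT/G\to T/G$ for every tree $T$, every removable set $O$ and every $G\le\Aut(T)$ preserving $O$.
\end{deff}

For example, over the terminal dendroidal set the corolla horns ask that each colour $y$ admit an operation $(y,\dots,y)\to y'$ fixed by all permutations of its inputs.

An inclusion of dendroidal sets with $G$-action is \emph{$G$-anodyne} if it is a finite composite of pushouts of maps $G\times_H\Lambda^OR\to G\times_HR$, where $H\le G$ acts on the tree $R$ preserving $O$. It is \emph{inner $G$-anodyne} if only sets $O$ of inner edges occur. A $G$-invariant lifting problem of a $G$-anodyne map against an equivariant left fibration has a $G$-invariant solution.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item For $G\le\Aut(T)$, the inclusion $\ell T\subseteq T$ is $G$-anodyne. It is built from horns of corollas and from horns of subtrees at the set of all their inner edges.
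\item Every left fibration over a normal dendroidal set is an equivariant left fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First attach the corollas of $T$, orbit by orbit, from the top down. Each meets the preceding union in its leaves. Then attach the larger subtrees $R$ in order of size. The faces of $R$ not yet present are those with span $R$, as required.

(2) A map from $T/G$ to a normal dendroidal set forces $G=1$. Choose $o\in O$ and attach to $\Lambda^OT$ the faces $T-O'$, for $O'\subseteq O\setminus\{o\}$, in order of decreasing $|O'|$. Each is attached along its horn at $o$.
\end{proof}

\begin{lemma}\label{lem:match}
Let $G$ act on a tree $T$ and let $A\subseteq T$ be $G$-stable. Call the faces outside $A$ \emph{missing}. Suppose given an equivariant idempotent operation $S\mapsto\widehat S\supseteq S$ on missing faces, and an invariant monotone integer function $\nu$ on them, such that:
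\begin{enumerate}
\item for each $R=\widehat R$ there is a removable set $O_R$ in $R$ with
\[
\{S:\widehat S=R\}=\{S:R-O_R\subseteq S\subseteq R\};
\]
\item $\nu(\widehat S)=\nu(S)$, and $S\mapsto\widehat S$ preserves inclusions on each level set of $\nu$.
\end{enumerate}
Then $A\subseteq T$ is $G$-anodyne. It is inner $G$-anodyne if every $O_R$ consists of inner edges.
\end{lemma}

\begin{proof}
Attach the orbits of faces $R=\widehat R$, ordered first by $\nu$ and then by the number of vertices. Let $S\subseteq R$ be missing. By (2), either $\widehat S=R$ or $\widehat S$ has strictly smaller rank than $R$ in this ordering. So each missing face $S$ first appears when $\widehat S$ is attached. By (1), $R$ is attached along $\Lambda^{O_R}R$, and the stabilizer of $R$ preserves $O_R$.
\end{proof}

When we list the elements of $O_R$, a leaf which is the only input of a vertex will stand for that top vertex.

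\subsection{Spaces of lifts}
\begin{construction}\label{con:M}
Let $\bn=(n_e)$ be a family of natural numbers indexed by the edges of $T$. Let $T[\bn]$ be obtained by subdividing each edge $e$, with unary vertices, into edges $e_0,\dots,e_{n_e}$ numbered from top to bottom. Every degeneracy onto $T$ is uniquely isomorphic over $T$ to some $T[\bn]\to T$. The maps $T[\mathbf m]\to T[\bn]$ over $T$ are the families of monotone maps $[m_e]\to[n_e]$. Write $T[n]$ when all $n_e$ equal $n$, and $A[n]\subseteq T[n]$ for the preimage of $A\subseteq T$.

Given $p\colon Y\to X$ and $x\colon T\to X$, define a simplicial set $M_x(A)$ by
\[
M_x(A)_n=\Hom_X(A[n],Y).
\]
Then $M_x(\ell T)=\prod_{l\in L(T)}Y_{x(l)}$, where $Y_c$ denotes the fibre over a colour $c$. A group of automorphisms of $T$ which fixes $x$ and preserves $A$ acts on $M_x(A)$.
\end{construction}

\begin{prop}\label{prop:lifts}
Let $p$ be an equivariant left fibration, and let $G\le\Aut(T)$ fix $x$. Then:
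\begin{enumerate}
\item $M_x(T)^G\to M_x(\partial T)^G$ is a left fibration of simplicial sets;
\item $M_x(T)^G\to M_x(\ell T)^G$ is a trivial Kan fibration.
\end{enumerate}
\end{prop}

\begin{proof}
A face $S$ of $T[n]$ is given by its image $\overline S\subseteq T$ together with a nonempty set $\sigma_e=\{i:e_i\in S\}$ for each edge $e$ of $\overline S$. Put $\sigma_e=\emptyset$ for the other edges, and call $\bigcup_e\sigma_e$ the \emph{index set} of $S$. For $K\subseteq\Delta^n$, let $T[K]$ consist of the faces whose index set is a simplex of $K$. A lifting problem of $K\subseteq\Delta^n$ against $M_x(T)^G\to M_x(A)^G$ is a $G$-invariant lifting problem of
\[
A[n]\cup T[K]\subseteq T[n]
\]
against $p$. We show by Lemma~\ref{lem:match} that this inclusion is $G$-anodyne in three cases.

\emph{Case 1: $A=\partial T$ and $K=\Lambda^n_k$ with $k<n$.} A face is missing when $\overline S=T$ and its index set contains $[n]\setminus\{k\}$. In particular, the index $n$ occurs. Form $\widehat S$ by adding $k$ to every $\sigma_e$ which contains $n$. Take $\nu=0$ and $O_R=\{e_k:n\in\sigma_e\}$. Since $e_n$ lies below $e_k$, each such $e_k$ is an inner edge of $R$ or the input of a unary top vertex. The output of such a vertex is not in $O_R$, so $O_R$ is removable.

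\emph{Case 2: $A$ is the horn at all inner edges and $K=\partial\Delta^n$.} A face is missing when $\overline S$ has span $T$ and its index set is $[n]$. Form $\widehat S$ by adding $\sigma_r$ to $\sigma_e$ for every inner edge $e$ of $T$. Take $\nu=0$ and $O_R=\{e_i:e\text{ inner},\ i\in\sigma_r\}$.

\emph{Case 3: $T$ is a corolla with vertex $v$, $A=\ell T$ and $K=\partial\Delta^n$.} A face is missing when $\sigma_r\ne\emptyset$ and its index set is $[n]$. Put $i=\min\sigma_r$. Let $\widehat S$ be the face with image $T$ obtained by adding $i$ to $\sigma_l$ for every leaf $l$. Take $\nu=|\sigma_r|$. Let $O_R$ be $\{l_i:\sigma_l\ne\{i\}\}$ if this set is nonempty, and $\{v\}$ otherwise.

Case 1 proves (1). Cases 2 and 3, applied to the subtrees of $T$ and their stabilizers, prove (2) by Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{coro}\label{cor:trivial}
An equivariant left fibration with contractible fibres has the right lifting property against all monomorphisms.
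\end{coro}

\begin{proof}
We show by induction on $T$ that $M_x(T)^G\to M_x(\partial T)^G$ is always a trivial Kan fibration. Surjectivity on vertices is then the lifting property against \eqref{eq:cells}.

The simplicial set $M_x(\ell T)^G$ is a product of fibres, one for each orbit of leaves. Hence $M_x(T)^G$ is a contractible Kan complex, by Proposition~\ref{prop:lifts}(2). So is $M_x(\partial T)^G$: build $\partial T$ one orbit of faces at a time and use the inductive hypothesis. A left fibration over a Kan complex is a Kan fibration, so Proposition~\ref{prop:lifts}(1) completes the step.
\end{proof}

\section{Construction of the adjunction}\label{sec:adj}

\subsection{Definition of the left adjoint}
\begin{construction}
For an edge $e$ of a tree $T$, let $\cB^T(e)$ be the nerve of the poset of \emph{faces} of $T$ with root $e$, ordered by reverse inclusion. The faces with leaves $e_1,\dots,e_n$ span a subcomplex $W(T)(e_1,\dots,e_n;e)$, which is empty or a cube. Grafting makes $W(T)$ a simplicial operad and $\cB^T$ a $W(T)$-algebra. Both are natural in $T$, by taking images of faces.

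The operad $W(T)$ is the Boardman--Vogt resolution of $T$. It defines the adjunction $(w_!,w^*)$ between dendroidal sets and simplicial operads \cite{CM}. (The two possible orientations of the cubes are exchanged by passing to opposite simplicial sets, which affects none of our results.) For discrete $P$ we have $w^*P=\cN_dP$.

Define $\St_X\colon\dsets/X\to\alg_{w_!X}(\ssets)$ to be the colimit-preserving functor which sends $x\colon T\to X$ to $(w_!x)_!\cB^T$. Let $\Un_X$ be its right adjoint. For $f\colon X'\to X$ we have
\begin{equation}\label{eq:base}
\St_X\circ f_!\cong(w_!f)_!\circ\St_{X'}.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:free}
The $(w_!X)_n$-algebra $\St_X(Y)_n$ is free. Its generators are the isomorphism classes of pairs consisting of a nondegenerate dendrex $S\to Y$ and a chain of faces $S=S_0\supseteq\dots\supseteq S_n$ in which $S_n$ is the root edge of $S$.
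\end{lemma}

\begin{proof}
Cut a simplex $S_0\supseteq\dots\supseteq S_n$ of $\cB^T(e)$ at the leaves of $S_n$. This writes it uniquely as an operation of $W(T)_n$ applied to chains ending in a single edge. So $\cB^T_n$ is free on the set $\Gamma_n(T)$ of such chains, naturally in $T$. Consequently $\St_X(Y)_n$ is free on $\operatorname{colim}_{T\to Y}\Gamma_n(T)$. Given an element of this colimit, restrict the dendrex to $S_0$ and pass to the associated nondegenerate dendrex. By the Eilenberg--Zilber lemma, this gives a representative of the stated form, unique up to isomorphism.
\end{proof}

\subsection{Boundaries and horns}
\begin{notation}
Fix a tree $T$. Let $\cF$ be the poset of faces containing the root, and write $\eta\in\cF$ for the root edge. If $T\ne\eta$, let $\cI\subseteq\cF$ consist of the faces with span $T$, and let $C\in\cI$ be the corolla among them. For $A\subseteq T$ put
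\[
B_A=\cN(\cF\setminus\{\eta\})\cup\cN(\cF\cap A),\qquad
W_A=\cN(\cI\setminus\{C\})\cup\cN(\cI\cap A).
\]
Thus $B_T=\cB^T(r)$, and $W_T$ is the cube of operations from the leaves to the root. We also put
\[
B'=\cN(\cF\setminus\{T\})\cup\cN(\cF\setminus\{\eta,C\}).
\]
The chains outside $B_{\partial T}$ are those containing $T$ and $\eta$. The chains outside $B'$ are those containing $T$ and at least one of $\eta$, $C$. It follows that
\begin{equation}\label{eq:union}
B_{\partial T}=B'\cup W_T,\qquad B'\cap W_T=W_{\partial T}.
\end{equation}
\end{notation}

\begin{lemma}\label{lem:sub}
Let $A\subseteq T$ be a subobject.
\begin{enumerate}
\item Suppose that $A$ contains all faces not containing the root. Then $\St_T(A)$ is the subalgebra of $\cB^T$ obtained by replacing $B_T$ with $B_A$. If $G\le\Aut(T)$ preserves $A$, then for any $T/G\to X$ the map $\St_X(A/G)\to\St_X(T/G)$ is a pushout of the map of free algebras on $B_A/G\to B_T/G$.
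\item Suppose that $T\neq\eta$ and that $A$ contains all proper subtrees. Then $w_!A$ is the suboperad of $W(T)$ obtained by replacing $W_T$ with $W_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:free}, $\St_T(A)$ is the subalgebra generated by the chains in $A$, which gives the first claim. The root is not an input of any nonidentity operation. Hence extending an algebra map from $\St_T(A)$ to $\cB^T$ means extending a simplicial map from $B_A$ to $B_T$. Taking $G$-invariant extensions gives the second claim.

(2) This is standard; compare \cite[\S4]{CM}. A chain in $\cI\setminus\{C\}$ is canonically a composite of operations from proper subtrees, by cutting at all inner edges of its smallest member. A chain in $\cI\cap A$ lies in $W(S)$, where $S\in A$ is its largest member. So a compatible family of operad maps out of the $W(S)$, $S\in A$, extends uniquely to the stated suboperad.
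\end{proof}

\begin{lemma}\label{lem:contr}
Let $T\ne\eta$, let $G\le\Aut(T)$, and let $O$ be a $G$-stable removable set. Then $B_T$, $W_T$, $B'$ and $B_{\Lambda^OT}$ are $G$-contractible. If $O$ consists of inner edges, so is $W_{\Lambda^OT}$.
\end{lemma}

\begin{proof}
The complexes $B_T$ and $W_T$ are cones with fixed apex. In the cube $|W_T|$, the subcomplex $W_{\Lambda^OT}$ consists of the points having some coordinate equal to $1$, or some coordinate outside $O$ equal to $0$. Contract it by raising first the coordinates in $O$, and then all the others, to $1$.

If $T$ is a corolla, $B'$ and $B_{\Lambda^OT}$ are points. Otherwise each is by definition a union of two cones with fixed apexes $T$ and $\eta$. It remains to show that the intersections
\[
\cN(\cF\setminus\{\eta,C,T\})\qquad\text{and}\qquad
\cN\{S\in\cF\setminus\{\eta\}:S\not\supseteq T-O\}
\]
are $G$-contractible.

Let $\Pi$ be the polytope of functions $h$ from the vertices of $T$ to $[0,1]$ which increase weakly towards the root and equal $1$ at the root vertex. It is a facet of an order polytope \cite{Sta}. To $h$ associate the face of $T$ whose span has vertex set $\{h>0\}$, and in which an inner edge is contracted when $h$ agrees at its two ends. This records exactly which defining inequalities are equalities at $h$. So $\cF\setminus\{\eta\}$ is the poset of nonempty faces of $\Pi$, and its nerve is the barycentric subdivision of $\Pi$. The group $G$ acts linearly.

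The element $C$ is a fixed vertex of $\Pi$, and the first intersection is a $G$-deformation retract of $\partial\Pi\setminus\{C\}$. Radial projection identifies this space with the unit sphere of a representation minus a fixed point. It is $G$-contractible by stereographic projection.

Let $b$ be the barycentre of the proper face of $\Pi$ corresponding to $T-O$. The second intersection is the union of the faces of $\Pi$ not containing $b$. It is a $G$-deformation retract of $\Pi\setminus\{b\}$, by projection away from $b$. Since $b\in\partial\Pi$, the set $\Pi\setminus\{b\}$ is star-shaped about the barycentre of $\Pi$, and hence $G$-contractible.
\end{proof}

Lemmas~\ref{lem:sub}(1) and~\ref{lem:contr}, together with the skeletal filtration, give the following.

\begin{prop}\label{prop:cof}
The functor $\St_X$ sends monomorphisms to cofibrations. It sends the maps $\Lambda^OT/G\to T/G$ over $X$ to trivial cofibrations.\qed
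\end{prop}

\subsection{Comparison with the rectification functor}
Write $\epsilon\colon w_!w^*P\to P$ for the counit. Sending a face to its span defines maps $\cB^T\to\cA^T$, natural in $T$ and compatible with grafting. For a discrete operad $P$ they induce a natural map
\[
\theta\colon\epsilon_!\St_{\cN_dP}(Y)\longrightarrow\rho^P_!(Y).
\]

\begin{prop}\label{prop:rho}
The functor $\rho_!^P$ sends monomorphisms to cofibrations, and $\theta$ is a weak equivalence for every $Y$.
\end{prop}

\begin{proof}
As in Lemma~\ref{lem:free}, $\cA^T_n$ is free on the chains of subtrees $R_0\supseteq\dots\supseteq R_n$ in which $R_n$ is the root edge of $R_0$. Such a chain comes from a unique smallest face of $T$, whose span is $R_0$ and whose edges are the leaves of the $R_i$. Therefore $\rho_!^T(\partial T)\to\cA^T$ is injective, and it is bijective away from the root. The argument of Lemma~\ref{lem:sub}(1) shows that $\rho^P_!$ sends the maps \eqref{eq:cells} to cofibrations.

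Next, a map out of $\rho_!^P(T/G)$ is a $G$-invariant family of maps out of the $\cA^T(e)$, compatible with each vertex of $T$. For a vertex with inputs $e_i$ and output $e$, the map $\prod_i\cA^T(e_i)\to\cA^T(e)$ is injective. It is a $G_e$-equivalence, because both sides are nerves of posets with a fixed terminal object. We can therefore construct lifts against a projective fibration from the leaves downwards, one orbit of edges at a time. So $\rho^P_!$ sends $\ell T/G\to T/G$ to a trivial cofibration. The same holds for $\epsilon_!\St_{\cN_dP}$, by Lemma~\ref{lem:basic}(1) and Proposition~\ref{prop:cof}.

The map $\theta$ is an isomorphism on coproducts of copies of $\eta$, such as $\ell T/G$. Hence it is a weak equivalence on every $T/G$. The general case follows by induction over skeleta, using the gluing lemma for cofibrant objects.
\end{proof}

Write $Q=\St_\eta\colon\ssets\to\ssets$ and $Q^n=Q(\Delta^n)$. This is the cosimplicial object of \cite[\S2.2.2]{Lu}, up to orientation.

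\begin{coro}\label{cor:Q}
There is a natural weak equivalence $\theta\colon Q(K)\to K$. If a group $H$ acts on $K$ and the fixed points of all its subgroups are Kan complexes, then the counit $Q\Un_\eta(K)\to K$ is an $H$-equivalence.
\end{coro}

\begin{proof}
The functor $\rho_!^\eta$ is the identity, which gives the first claim. As $Q$ preserves monomorphisms, it is a left Quillen equivalence for the Kan--Quillen model structure. Finally, $\Un_\eta$ commutes with fixed points, and so does $Q$ by Lemma~\ref{lem:free}.
\end{proof}

\section{The straightening and the fibres}\label{sec:fib}

We say that $p\colon Y\to X$ satisfies the \emph{leaf condition} if, for every dendrex $x\colon T\to X$ with stabilizer $G$, the map
\[
M_x(T)\longrightarrow\prod_{l\in L(T)}Y_{x(l)}
\]
is a $G$-equivalence. Equivariant left fibrations satisfy it by Proposition~\ref{prop:lifts}(2). The extra generality will be used in Section~\ref{ssec:operads}. By \eqref{eq:base}, the inclusion of a fibre induces a natural map $Q(Y_c)\to\St_X(Y)(c)$.

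\begin{theorem}\label{thm:fibres}
If $Y\to X$ satisfies the leaf condition, then $Q(Y_c)\to\St_X(Y)(c)$ is a weak equivalence for every colour $c$ of $X$.
\end{theorem}

\subsection{Coordinates}\label{ssec:coord}
Let $S$ be a tree. A point of $|B_S|$ is a convex combination of the members of a chain of faces. Let $t(e)$ be the total weight of the faces containing the edge $e$. Let $h(v)$ be the total weight of the faces whose span contains the vertex $v$. These coordinates identify $|B_S|$ with the space of $[0,1]$-valued solutions of
\begin{equation}\label{eq:coord}
t(r)=1,\qquad h(w)=\max\{t(e),h(v)\}.
\end{equation}
Here $e$ runs over the inputs of each vertex $w$, and $v$ is the vertex above $e$; we read $h(v)=0$ if $e$ is a leaf. Indeed, the $\{0,1\}$-valued solutions are exactly the faces containing the root. Any solution is uniquely a convex combination of nested $\{0,1\}$-valued ones, namely its superlevel sets.

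Grafting concatenates coordinates. A map of trees acts on $t$ by taking maxima over preimages. A point lies outside $|B_{\partial S}|$ when both $S$ and $\eta$ have positive weight, that is, when
\begin{equation}\label{eq:interior}
t(e)>0\ \text{ for all edges }e,\qquad 0<h(v)<1\ \text{ for all vertices }v.
\end{equation}

Let $\sd\Delta^n$ be the nerve of the poset of nonempty subsets of $[n]$, under reverse inclusion. In the same way,
\[
|\sd\Delta^n|=\{u\in[0,1]^{[n]}:\max u=1\},\qquad
|\cB^{[n]}(i)|=\{u\in[0,1]^{[i]}:u(i)=1\}.
\]
The space $|Q^n|$ is obtained from $\coprod_{i\le n}|\cB^{[n]}(i)|$ by identifying $u$ with its restriction to $[j]$ whenever $u(j)=1$. There is a cosimplicial map $\tau\colon\sd\Delta^n\to Q^n$, which intersects a chain $\sigma_0\supseteq\dots\supseteq\sigma_k$ with $\{0,\dots,\min\sigma_k\}$. In coordinates, it truncates $u$ after its first entry equal to $1$. The composite $\theta\tau\colon\sd\Delta^n\to\Delta^n$ is the first vertex map.

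\subsection{Straightening over a tree}
Let $Y\to X$ satisfy the leaf condition. Fix $x\colon T\to X$ with stabilizer $G$, where $T\ne\eta$. Write $Y_T$ and $Y_{\partial T}$ for the pullbacks of $Y$, and put
\[
E'=\St_{\partial T}(Y_{\partial T}),\qquad E''=\St_T(Y_{\partial T}),\qquad E=\St_T(Y_T).
\]
By Lemmas~\ref{lem:free} and~\ref{lem:sub}(2), we have inclusions $E'\subseteq E''\subseteq E$ which are equalities away from the root. At a leaf $l$ the common value is $Q(Y_{x(l)})$. Put $V=\prod_{l\in L(T)}Q(Y_{x(l)})$. The same lemmas give
\begin{equation}\label{eq:E2}
E''(r)=E'(r)\cup_{W_{\partial T}\times V}(W_T\times V).
\end{equation}
They also show that the simplices of $E(r)$ outside $E''(r)$ are the generators whose dendrex has image $T$. Thus, under the map $E(r)\to B_T$ induced by $Y_T\to T$, the subcomplexes $E''(r)$ and $E'(r)$ are the preimages of $B_{\partial T}$ and $B'$.

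\begin{prop}\label{prop:local}
The inclusion $E'(r)\subseteq E(r)$ is a $G$-equivalence.
\end{prop}

\begin{proof}
\emph{Step 1: a model for the space of lifts.}
Let $\bM_\bn=\Hom_X(T[\bn],Y)$. This is a multisimplicial set with diagonal $M_x(T)$. Put $\Theta_e^n=\sd\Delta^n$ for $e\ne r$, put $\Theta_r^n=Q^n$, and define the $G$-simplicial set
\[
D=\int^{\bn}\bM_\bn\times\prod_e\Theta_e^{n_e}.
\]
Restriction to the leaves, followed by $\tau$, gives a $G$-map $\lambda\colon D\to V$. We claim that $\lambda$ is a $G$-equivalence.

Write $\partial\Theta^n_e$ for $\sd\partial\Delta^n$ or $Q(\partial\Delta^n)$, as appropriate. The maps $\theta\tau$ and $\theta$ realize to homotopy equivalences of pairs $(\Theta_e^n,\partial\Theta_e^n)\to(\Delta^n,\partial\Delta^n)$. They induce a map
\[
D\longrightarrow\int^\bn\bM_\bn\times\prod_e\Delta^{n_e}=M_x(T).
\]
Filter both sides by $\sum_e n_e$. An orbit of nondegenerate multisimplices, with stabilizer $H$, attaches the pair $G\times_H\prod_e(\Theta_e^{n_e},\partial\Theta_e^{n_e})$ on the left and the corresponding product of simplices on the right. The group $H$ only permutes equal factors. Using the same homotopies on equal factors, we see that the two products are $H$-homotopy equivalent as pairs. By the gluing lemma, $D\to M_x(T)$ is a $G$-equivalence.

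The map $V\to\prod_lY_{x(l)}$ is also a $G$-equivalence, since fixed points are products over orbits of leaves. The two composites $D\to\prod_lY_{x(l)}$ agree, so the claim follows from the leaf condition.

\emph{Step 2: a pushout.}
We define a $G$-map $\pi\colon|B_T|\times|D|\to|E(r)|$ over $|B_T|$. Take $(t,h)\in|B_T|$ and $y\in\bM_\bn$. Take $u_e\in|\sd\Delta^{n_e}|$ for $e\ne r$, and $u_r\in|\cB^{[n_r]}(i)|$. By \eqref{eq:coord}, there is a unique point of $|\cB^{T[\bn]}(r_i)|$ with coordinates
\begin{equation}\label{eq:prism}
\tilde t(e_j)=t(e)\,u_e(j),\qquad \tilde h(v)=h(v)\ \text{ for the vertices $v$ of $T$}.
\end{equation}
Send it to $|E(r)|$ by means of $y$. Scaling commutes with maxima, so this is natural in $\bn$. If $u_r(j)=1$, the point is obtained from the one defined by $u_r|_{[j]}$ by applying an operation $r_j\to r_i$. That operation becomes an identity in $W(T)$. So the result depends only on the class of $u_r$ in $|Q^{n_r}|$, and $\pi$ is well defined. We claim that it induces a homeomorphism
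\begin{equation}\label{eq:E}
|E''(r)|\cup_{|B_{\partial T}|\times|D|}\bigl(|B_T|\times|D|\bigr)\cong|E(r)|.
\end{equation}

The nondegenerate dendrices of $Y_T$ outside $Y_{\partial T}$ are, up to unique isomorphism, the nondegenerate multisimplices $y$ of $\bM$. Attach them in order of $\sum_e n_e$. By Lemma~\ref{lem:sub}(1), each $y$ attaches $|B_{T[\bn]}|$ along $|B_{\partial T[\bn]}|$ on the right of \eqref{eq:E}. Nothing else is added, because $r$ is not an input of a nonidentity operation. On the left, $y$ attaches the product of the pairs $(|B_T|,|B_{\partial T}|)$ and $(|\Theta_e^{n_e}|,|\partial\Theta_e^{n_e}|)$. The new points on the left are those for which
\begin{itemize}
\item $(t,h)$ satisfies \eqref{eq:interior};
\item all entries of $u_e$ are positive, for $e\ne r$;
\item $u_r(n_r)=1$ and $0<u_r(j)<1$ for $j<n_r$.
\end{itemize}
Formula \eqref{eq:prism} maps them bijectively to the points of $|B_{T[\bn]}|$ satisfying \eqref{eq:interior}. The inverse is given by $t(e)=\max_j\tilde t(e_j)$ and $u_e(j)=\tilde t(e_j)/t(e)$. A map of compact Hausdorff pairs which restricts to a bijection of the complements gives a pushout square. So the two attachments agree, which proves \eqref{eq:E}.

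On $|W_T|\subseteq|B_T|$ we have $h=1$, and $t(l)=1$ for each leaf $l$. Cut the point \eqref{eq:prism} at the first edge $l_j$ with $u_l(j)=1$, for every $l$. The lower part maps to the given point of $|W_T|$, and the upper parts are the $\tau(u_l)$. Hence
\begin{equation}\label{eq:piW}
\pi(w,d)=w\cdot\lambda(d)\qquad\text{for }w\in|W_T|,\ d\in|D|,
\end{equation}
where the dot denotes the action of $W(T)$ on $E$.

\emph{Step 3: conclusion.}
We omit the realization bars. Since $\pi$ lies over $B_T$, the inclusion factors as
\[
E'(r)\longrightarrow E'(r)\cup_{B'\times D}(B_T\times D)\longrightarrow E(r).
\]
The first map is a $G$-homotopy equivalence, since $B'$ is a $G$-deformation retract of $B_T$ by Lemma~\ref{lem:contr}. Now consider
\[
E'(r)\cup_{W_{\partial T}\times D}(W_T\times D)\longrightarrow
E'(r)\cup_{W_{\partial T}\times V}(W_T\times V)=E''(r).
\]
This map is induced by $\lambda$, so it is a $G$-homotopy equivalence by Step 1 and the gluing lemma. Attach $B_T\times D$ along $B_{\partial T}\times D$ to both sides. By \eqref{eq:union}, \eqref{eq:E} and \eqref{eq:piW}, we obtain the second map of the factorization. Another use of the gluing lemma finishes the proof.
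\end{proof}

\subsection{Straightening over an arbitrary base}
\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
Put $F=\St_X(Y)$. For each colour choose a factorization
\[
Q(Y_c)\xrightarrow{\ j_c\ }Z_c\xrightarrow{\ q_c\ }F(c)
\]
into a trivial cofibration and a Kan fibration. We will make $Z$ a $w_!X$-algebra so that $q$ is an algebra map. We will also construct a section $g\colon F\to Z$ of $q$ extending the $j_c$. Then $Q(Y_c)\to F(c)$ is a retract of $j_c$, and the theorem follows.

For a map $X'\to X$, a \emph{solution over $X'$} consists of:
\begin{enumerate}
\item a $w_!X'$-algebra structure on the pullback of $Z$, for which $q$ is an algebra map;
\item an algebra map $g\colon\St_{X'}(X'\times_XY)\to Z$ which extends the $j_c$ and lifts the canonical map to $F$.
\end{enumerate}
Both items amount to compatible families indexed by dendrices, and pullback along $Y\to X$ preserves colimits. So the set of solutions takes colimits in $X'$ to limits. Over the $0$-skeleton $\coprod_c\eta$ of $X$, the maps $j_c$ form a solution. By the skeletal filtration, it suffices to treat a dendrex $x\colon T\to X$ with $T\ne\eta$ and stabilizer $G$. We must extend a $G$-invariant solution over $\partial T$ to a $G$-invariant solution over $T$.

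Use the notation of Proposition~\ref{prop:local}. That proposition lets us extend $g\colon E'(r)\to Z_{x(r)}$ to a $G$-invariant lift of $E(r)\to F(x(r))$. It remains to define an action map
\[
\mu\colon W_T\times\prod_lZ_{x(l)}\longrightarrow Z_{x(r)}
\]
lifting the action on $F$. On $W_{\partial T}\times\prod_lZ_{x(l)}$ it is prescribed by the given algebra structure. On $W_T\times V$ we prescribe it to be the composite $W_T\times V\to E(r)\xrightarrow{g}Z_{x(r)}$. The two prescriptions agree on the intersection, because $g$ is an algebra map on $E'$. Both lift the action on $F$.

The inclusion $V\subseteq\prod_lZ_{x(l)}$ is a $G$-equivalence. Hence so is its pushout-product with $W_{\partial T}\subseteq W_T$, and a $G$-invariant $\mu$ exists. The operations in $W_T$ can be composed only with identities. So by Lemma~\ref{lem:sub}(2), $\mu$ completes a $W(T)$-algebra structure. By construction, $q$ and $g$ are algebra maps for it.
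\end{proof}

\section{The Quillen equivalence}\label{sec:QE}

\subsection{The strict covariant model structure}
We use Smith's theorem in the following form \cite[Theorem 1.7, Propositions 1.15 and 1.18]{Be}. Let $\Phi$ be a colimit-preserving functor from a locally presentable category to a combinatorial model category. Let $I$ be a set of maps in its source. Suppose that $\Phi$ sends $I$ to cofibrations, and sends maps with the right lifting property against $I$ to weak equivalences. Then the source has a combinatorial model structure with generating cofibrations $I$ and with weak equivalences created by $\Phi$.

\begin{theorem}\label{thm:main}
For every dendroidal set $X$, the category $\dsets/X$ has a left proper combinatorial model structure with the following properties.
\begin{enumerate}
\item The cofibrations are the monomorphisms, and the weak equivalences are created by $\St_X$.
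\item The fibrant objects are the equivariant left fibrations $Y\to X$. A map to a fibrant object is a fibration if and only if it is an equivariant left fibration.
\item A map between fibrant objects is a weak equivalence if and only if it is one on each fibre.
\item The pair $(\St_X,\Un_X)$ is a Quillen equivalence with $\alg_{w_!X}(\ssets)$.
\item If $X$ is normal, this is the covariant model structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $I$ consist of the maps \eqref{eq:cells} over $X$. They generate the monomorphisms, and $\St_X$ sends them to cofibrations. Let $f\colon Y\to Y'$ be a map over $X$ with the right lifting property against $I$. Then $f$ is an equivariant left fibration with contractible fibres. Apply Theorem~\ref{thm:fibres} \emph{over the base $Y'$}. It shows that $\St_{Y'}(Y)\to\St_{Y'}(Y')$ is a weak equivalence. Both algebras are cofibrant, so $\St_X(f)$ is a weak equivalence by \eqref{eq:base}. Smith's theorem now gives the model structure, and $\St_X$ is left Quillen. All objects are cofibrant, so the structure is left proper.

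(2) and (3). By Theorem~\ref{thm:fibres}, a map between equivariant left fibrations over $X$ is a weak equivalence exactly when it is one on each fibre. By Proposition~\ref{prop:cof}, every fibration is an equivariant left fibration.

Conversely, let $Y'$ be fibrant and let $f\colon Y\to Y'$ be an equivariant left fibration. Factor $f$ as a trivial cofibration $Y\to Y_1$ followed by a fibration $q$. Use the small object argument on the horns of Definition~\ref{def:left} to factor the first map further. We obtain
\[
Y\xrightarrow{\ j\ }Y_2\xrightarrow{\ q'\ }Y_1\xrightarrow{\ q\ }Y',
\]
where $j$ is a relative cell complex of horns and $q'$ is an equivariant left fibration. The map $q'$ is a weak equivalence between equivariant left fibrations over $X$. So each $(Y_2)_c\to(Y_1)_c$ is a left fibration and a weak equivalence of Kan complexes, hence a trivial Kan fibration. Thus $q'$ has contractible fibres, and it is a trivial fibration by Corollary~\ref{cor:trivial}. Since $f$ has the right lifting property against $j$, it is a retract of the fibration $qq'$. Taking $Y'=X$ identifies the fibrant objects.

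(4) Since $\St_X$ reflects weak equivalences and all objects are cofibrant, it is enough to show that the counit is a weak equivalence at each fibrant algebra $F$. The object $\Un_X(F)$ is fibrant. By the right adjoint form of \eqref{eq:base}, its fibre over $c$ is $\Un_\eta(F(c))$. In
\[
Q\Un_\eta(F(c))\longrightarrow(\St_X\Un_XF)(c)\longrightarrow F(c),
\]
the first map is a weak equivalence by Theorem~\ref{thm:fibres}. The composite is the counit of $(Q,\Un_\eta)$, a weak equivalence by Corollary~\ref{cor:Q}. Hence so is the second map.

(5) Over a normal base all monomorphisms are normal. The two model structures have the same fibrant objects by Lemma~\ref{lem:basic}(2). A model structure is determined by its cofibrations and its fibrant objects.
\end{proof}

\subsection{Algebras over a given operad}\label{ssec:operads}
Fix a $\Sigma$-fibrant simplicial operad $P$ and put $X=w^*P$. Then $H$-invariant maps to $X$ extend invariantly along inner $H$-anodyne maps. Indeed, for a horn $\Lambda^OT\subseteq T$ at inner edges, Lemma~\ref{lem:sub}(2) turns the problem into an equivariant extension problem along $W_{\Lambda^OT}\subseteq W_T$. The target is a space of operations of $P$, on which the group acts by permuting inputs. It is fibrant in the model structure of Section~\ref{ssec:groups}, so Lemma~\ref{lem:contr} gives the extension.

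\begin{construction}\label{con:slice}
Let $U$ be a finite set coloured by the colours of $P$. Given a finite set $J$ with a map $J\to L(T)$, form a tree $T^J$ by grafting on each leaf $l$ a new corolla whose leaves are the fibre $J_l$. This corolla may be nullary.

For a map $f\colon S\to T$, every element of $J$ above $f(r)$ lies above $f(l)$ for a unique leaf $l$ of $S$. Let $S^J$ be the tree formed from $S$ and these elements. Then $f$ extends to $S^J\to T^J$, by sending the new vertex on $l$ to the whole subtree above $f(l)$. This extension is functorial.

Define a dendroidal set $X_{U/}$ as follows. A dendrex of shape $T$ is a triple
\[
(J\to L(T),\quad \kappa\colon J\to U,\quad z\colon T^J\to X)
\]
such that $z(j)$ is the colour of $\kappa(j)$ for all $j\in J$, taken up to bijections of $J$. Restricting $z$ to $T$ gives a map $X_{U/}\to X$.
\end{construction}

\begin{lemma}\label{lem:slice}
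The map $X_{U/}\to X$ satisfies the leaf condition.
\end{lemma}

\begin{proof}
Let $x\colon T\to X$ have stabilizer $G$. We may assume $T\ne\eta$. The map in the leaf condition is a disjoint union, over $m\ge0$, of maps $\widetilde M_m/\Sigma_m\to\widetilde L_m/\Sigma_m$. Here $\widetilde M_m$ and $\widetilde L_m$ are defined by taking $J=\{1,\dots,m\}$ and not dividing by bijections. By Section~\ref{ssec:groups}, it is enough to show that $\widetilde M_m^H\to\widetilde L_m^H$ is a trivial Kan fibration for every $H\le G\times\Sigma_m$.

A lifting problem for $\partial\Delta^n\subseteq\Delta^n$ specifies $\kappa$ and an $H$-equivariant map $J\to L(T)$. It then asks for an $H$-invariant extension of a map to $X$ along
\begin{equation}\label{eq:slice}
T[n]\ \cup\ \bigcup_l[n]^{J_l}\ \cup\ T[\partial\Delta^n]^J\ \subseteq\ T[n]^J.
\end{equation}
Here $[n]^{J_l}$ is the subtree above $l_n$. The third term consists of the faces whose edges $e_i$ do not use every index $i\in[n]$.

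A face $S$ is missing exactly when it uses every index and its span contains both a new vertex and a vertex of $T$. Let $i$ be the index of the root of such an $S$. If the new vertex on $l$ lies in the span of $S$, then $l_i$ is an inner edge of that span. Form $\widehat S$ by adding all these edges $l_i$, and let $O_{\widehat S}$ be the set of them. Adding or removing them changes neither the span nor the indices used. Let $\nu(S)$ be the number of vertices of the span. By Lemma~\ref{lem:match}, the inclusion \eqref{eq:slice} is inner $H$-anodyne, so the extension exists.
\end{proof}

\begin{theorem}\label{thm:operads}
Let $P$ be a $\Sigma$-fibrant simplicial operad. The counit $\epsilon\colon w_!w^*P\to P$ induces a Quillen equivalence on algebras. Hence
\[
\epsilon_!\St_{w^*P}\colon\dsets/w^*P\rightleftarrows\alg_P(\ssets):\Un_{w^*P}\,\epsilon^*
\]
is a Quillen equivalence between the strict covariant and the projective model structures.
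\end{theorem}

\begin{proof}
Let $U$ be a finite coloured set, and put $Y=X_{U/}$ and $F=(w_!X)\langle U\rangle$. By Theorems~\ref{thm:rezk} and~\ref{thm:main}, it suffices to show that $\bar\epsilon\colon F\to P\langle U\rangle$ is a colourwise weak equivalence.

Regard $U$ as a coproduct of copies of $\eta$ over $X$, so that $F=\St_X(U)$. Send $u\in U$ to the triple with $J=\{u\}$ and with $z$ a degenerate unary corolla. This gives $U\to Y$, and hence $\iota\colon F\to\St_X(Y)$.

There is also a map $\gamma\colon\St_X(Y)\to F$. Let $(J,\kappa,z)$ be a dendrex of shape $T$, and let $J_e$ be the set of elements of $J$ above an edge $e$. The assignment $S\mapsto S^J$ on faces defines $\cB^T(e)\to W(T^J)(J_e;e)$. Apply $w_!z$, and evaluate the resulting operation on the generators $\kappa(j)$. This gives maps $\cB^T(e)\to F(z(e))$. They are compatible with grafting, natural in $T$, and invariant under bijections of $J$, so they define $\gamma$. The composite $\gamma\iota$ fixes the generators and is therefore the identity. Thus $\bar\epsilon$ is a retract of $\bar\epsilon\gamma$.

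By Lemma~\ref{lem:slice} and Theorem~\ref{thm:fibres}, it remains to show that the composite
\begin{equation}\label{eq:last}
Q(Y_c)\longrightarrow\St_X(Y)(c)\xrightarrow{\ \bar\epsilon\gamma\ }P\langle U\rangle(c)
\end{equation}
is a weak equivalence. For a linear tree, $S\mapsto S^J$ is an isomorphism $\cB^{[n]}(i)\cong W([n]^J)(J;i)$. So an operad map $W([n]^J)\to P$ which sends all of $W([n])$ to the identity of $c$ is the same as a map $Q^n\to P(J;c)$. Here $J$ is coloured by means of $\kappa$. Summing over isomorphism classes of finite sets over $U$, we get
\[
Y_c=\coprod_{J\to U}\Un_\eta\bigl(P(J;c)\bigr)/\Aut_U(J),\qquad
P\langle U\rangle(c)=\coprod_{J\to U}P(J;c)/\Aut_U(J).
\]
The map \eqref{eq:last} is obtained from the counits $Q\Un_\eta(P(J;c))\to P(J;c)$ by passing to orbits. These counits are $\Aut_U(J)$-equivalences, by $\Sigma$-fibrancy and Corollary~\ref{cor:Q}. Hence \eqref{eq:last} is a weak equivalence.
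\end{proof}

Any simplicial operad $P$ maps to the $\Sigma$-fibrant operad $\operatorname{Sing}|P|$, by a $\Sigma_n$-equivalence in each arity $n$. This map induces a Quillen equivalence on algebras, by Theorem~\ref{thm:rezk}. So the strict covariant model structure over $w^*\operatorname{Sing}|P|$ models $P$-algebras, with no assumption on $P$.

\begin{coro}\label{cor:discrete}
For every discrete operad $P$, the pair
\[
\rho_!^P\colon\dsets/\cN_dP\rightleftarrows\alg_P(\ssets):\rho^*_P
\]
is a Quillen equivalence between the strict covariant and the projective model structures. No other model structure on $\dsets/\cN_dP$ with the monomorphisms as cofibrations has this property.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:rho}, $\rho_!^P$ preserves cofibrations and is naturally weakly equivalent to the left adjoint in Theorem~\ref{thm:operads}. It is therefore a left Quillen equivalence. For uniqueness, a left Quillen equivalence creates the weak equivalences of its source when all objects there are cofibrant.
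\end{proof}

\subsection{The usual covariant model structure}
Consider the identity functor from the covariant to the strict covariant model structure on $\dsets/X$. It preserves cofibrations, and its right adjoint preserves fibrations between fibrant objects. It is therefore left Quillen.

\begin{theorem}\label{thm:sharp}
For the covariant model structure, $(\St_X,\Un_X)$ is a Quillen equivalence if and only if $X$ is normal. Likewise, the pairs of Theorem~\ref{thm:operads} and Corollary~\ref{cor:discrete} are Quillen equivalences for the covariant model structure if and only if $P$ is $\Sigma$-free.
\end{theorem}

\begin{proof}
Suppose that a nontrivial automorphism fixes a dendrex. Choose a moved edge as close to the root as possible. The vertex below it is fixed, and its inputs are permuted nontrivially. So a dendroidal set is normal exactly when the symmetric groups act freely on its corollas. In particular, $w^*P$ is normal exactly when $P$ is $\Sigma$-free. By two-out-of-three, each pair in the statement is a Quillen equivalence exactly when the identity functor above is one. Given Theorem~\ref{thm:main}(5), it remains to show that this fails when $X$ is not normal.

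Let $\cE$ be the Barratt--Eccles operad, so that $\cE(n)$ is the nerve of the contractible groupoid on the set $\Sigma_n$. Put $X'=X\times w^*\cE$. This dendroidal set is normal. The projection $f\colon X'\to X$ is bijective on colours. It has the right lifting property against all $\partial T\to T$, by Lemma~\ref{lem:sub}(2). Hence $f_!$ is a Quillen equivalence of covariant model structures (Section~\ref{ssec:cov}).

Suppose that the identity functor over $X$ is a Quillen equivalence. By \eqref{eq:base} and Theorem~\ref{thm:main}, so is $(w_!f)_!$. Therefore
\begin{equation}\label{eq:sharp}
(w_!X')\langle U\rangle(c)\longrightarrow(w_!X)\langle U\rangle(c)
\end{equation}
is a weak equivalence for all finite $U$ and all $c$.

Choose an $n$-corolla $x$ of $X$, with output $c$, which is fixed by some $g\ne1$ in $\Sigma_n$. Let $T$ be the $n$-corolla with its root subdivided once, so that $W_T=\Delta^1$. The edge from $1$ to $g$ in $\cE(n)$ defines a dendrex $T\to w^*\cE$. Pair it with the degeneracy of $x$. We obtain an edge in a space of operations of $w_!X'$ which joins $(x,1)$ to $(x,g)=(x,1)\cdot g$. Its image in $w_!X$ is degenerate.

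Let $U$ have one element for each colour occurring among the inputs of $x$, and evaluate this edge on the corresponding tuple of generators. The tuple is fixed by $g$, so the result is a loop in the source of \eqref{eq:sharp}, with constant image in the target. On the other hand, the arity $n$ summand of the source maps to $\cE(n)/\Sigma_n=B\Sigma_n$, where the loop represents $g^{\pm1}\ne1$. Thus \eqref{eq:sharp} is not injective on fundamental groups, a contradiction.
\end{proof}

\begin{thebibliography}{BdBM20}

\bibitem[Bek00]{Be} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000).

\bibitem[BM11]{BM} C.~Berger and I.~Moerdijk, \emph{On an extension of the notion of Reedy category}, Math. Z. \textbf{269} (2011).

\bibitem[BV73]{BV} J.~M.~Boardman and R.~M.~Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

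\bibitem[BdBM20]{BdBM} P.~Boavida de Brito and I.~Moerdijk, \emph{Dendroidal spaces, $\Gamma$-spaces and the special Barratt--Priddy--Quillen theorem}, J. Reine Angew. Math. \textbf{760} (2020); arXiv:1701.06459.

\bibitem[BP19]{BP} P.~Bonventre and L.~A.~Pereira, \emph{Equivariant dendroidal sets and simplicial operads}, arXiv:1911.06399.

\bibitem[CM13]{CM} D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal sets and simplicial operads}, J. Topol. \textbf{6} (2013); arXiv:1109.1004.

\bibitem[Heu11]{He} G.~Heuts, \emph{Algebras over infinity-operads}, arXiv:1110.1776.

\bibitem[HM15]{HM15} G.~Heuts and I.~Moerdijk, \emph{Left fibrations and homotopy colimits}, Math. Z. \textbf{279} (2015).

\bibitem[HM22]{HM22} G.~Heuts and I.~Moerdijk, \emph{Simplicial and dendroidal homotopy theory}, Springer, 2022.

\bibitem[Lur09]{Lu} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

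\bibitem[PS18]{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018).

\bibitem[Per18]{Pe} L.~A.~Pereira, \emph{Equivariant dendroidal sets}, Algebr. Geom. Topol. \textbf{18} (2018), 2179--2244.

\bibitem[Pra25]{Pr} F.~Pratali, \emph{Rectification of dendroidal left fibrations}, arXiv:2502.17415.

\bibitem[Rez02]{Re} C.~Rezk, \emph{Every homotopy theory of simplicial algebras admits a proper model}, Topology Appl. \textbf{119} (2002); arXiv:math/0003065.

\bibitem[Sta86]{Sta} R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986).

\bibitem[Ste16]{Ste} M.~Stephan, \emph{On equivariant homotopy theory for model categories}, Homology Homotopy Appl. \textbf{18} (2016).

\end{thebibliography}

\end{document}
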